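\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\U{{\bf U}}
\def\Ca{\mathcal C}
\def\End{{\rm End}}
\def\la{\lambda}
\def\al{\alpha}
\def\e{\epsilon}
\def\ka{\kappa}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Wenzl's Duality for Spin Representations]
{On Wenzl's Duality for Spin Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wenzl's theorem that the commutant of an
orthogonal quantum group on the $l$-th tensor power of its spinor module
is a quotient of the non-standard deformation $U'_qso_l$, or of a
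subalgebra of it. The generators for dimension $N$ are obtained from those
for dimension $N-2$ by a two-term recursion, which yields both their
eigenvalues and their relations. Even and odd $N$ are treated together,
for every $q$ which is not a root of unity.
\end{abstract}
\maketitle

Schur--Weyl duality and its orthogonal version describe the centralizer
algebras for tensor powers of vector representations. The corresponding
result for the spinor module $S$ of $U_qso_N$ is due to Wenzl
\cite[Theorem 4.8]{W1}. For $N$ even, the commutant of
$U_qso_N\rtimes\Z/2$ on $S^{\otimes l}$ is the image of the algebra
$U'_qso_l$ of Gavrilik and Klimyk \cite{GK}, Noumi and Sugitani \cite{NS}
and Letzter \cite{Le}. For $N$ odd, the commutant of $U_qso_N$ is the image
of the subalgebra generated by the squares of the generators. This duality
has since been applied to webs \cite{BER} and to monodromy
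representations \cite{BM}.

The generators are copies of one operator $C$ on $S^{\otimes 2}$, and most
of the work lies in finding their relations. In \cite{W1} this is done by
computing the matrix of $1\otimes C$ on a multiplicity space of
$S^{\otimes 3}$, with the help of $q$-dimensions and Kashiwara's inner
product. Wenzl's second proof \cite{W2} expands the cubic relation as a
triple sum in a $q$-Clifford algebra and cancels terms case by case.
Aboumrad \cite{Ab} treats even $N$ by way of skew Howe duality in type $A$
and a construction of joint highest weight vectors. McNamara and Savage
\cite{MS1,MS2} place these algebras in a diagrammatic category.

We write the basis vectors of $S^{\otimes l}$ as arrays of signs, with one
column for each tensor factor, and remove the first row. This gives a
formula $C=b+\ka C'$, where $C'$ is the operator for $N-2$, and $b$, $\ka$
act on the removed row. On one of two complementary subspaces we have
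$C=C'$, and on the other
$$C^2+(q+q^{-1})CC'+C'^2=1.$$
The eigenvalues of $C$ are found by solving this equation. It also
proves one half of the cubic relation, and the other half takes two
lines. We need no Clifford algebras, traces, tensor product rules, other
Howe dualities or representation theory of $U'_qso_l$. The only results on
quantum groups which we quote are complete reducibility, the classification
by highest weights and the standard matrices for $S$.

Several ingredients are taken from earlier work. The operator $C$ is
Wenzl's, from \cite[Proposition 4.1]{W1} for $N$ even and from \cite{W2}
for $N$ odd. The recursion has the shape of the coproduct formula which
makes $U'_qso_l$ a coideal subalgebra \cite{NS,Le}; that structure
is also the basis of \cite{Ab}. Its initial value for odd $N$ is a
one-dimensional non-classical representation in the sense of \cite{IK}.
To show that the copies of $C$ generate the commutant we keep the strategy
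of \cite[Theorem 3.3]{W1}, also used in \cite{MS1}, which goes back to
Jones' basic construction \cite{Jo}; we prove directly the small part of it
that is needed. What we add is the use of the recursion and its quadratic
identity in place of the computations mentioned above, for both parities
of $N$.

The first section fixes notation. The second one contains the recursion and
the properties of $C$. In the third section we determine the centralizer
algebras and deduce the duality, Theorem \ref{main}.

\section{Spinor Modules}

We work over $\C$. Let $q\neq 0$ be a complex number which is not a root of
unity, and fix $q^{1/4}$. Put $\delta=q+q^{-1}$ and
$[m]=(q^m-q^{-m})/(q-q^{-1})$. The numbers $[m]$, $m\in\frac12\Z$, are
pairwise distinct, because $[m]=[n]$ forces $q^{m-n}=1$ or $q^{m+n}=-1$.

\subsection{Quantum groups}
Let $N=2k$ or $N=2k+1$, and let $\e_1,\dots,\e_k$ be an orthonormal basis.
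For $N\geq 3$ the simple roots of $so_N$ are $\al_j=\e_j-\e_{j+1}$ for
$j<k$, and $\al_k=\e_k$ ($N$ odd) or $\al_k=\e_{k-1}+\e_k$ ($N$ even). The
quantum group $U=U_qso_N$ has generators $E_j,F_j,K_j^{\pm1/2}$, where
$K_j^{1/2}$ acts on vectors of weight $\mu$ by
$q^{\langle\mu,\al_j\rangle/2}$. As in \cite{W1}, the coproduct is
$$\Delta(X_j)=K_j^{1/2}\otimes X_j+X_j\otimes K_j^{-1/2},
\qquad X_j=E_j,F_j.$$
For $N$ odd let $\U=U$. For $N$ even let $\U=U\rtimes\Z/2$, where the
generator $t$ of $\Z/2$ is group-like and exchanges the generators with
indices $k-1$ and $k$. For $N=2$ there are no roots; here $U=\C[K^{\pm1}]$,
with $K$ group-like and acting by $q^{\mu_1}$, and $tKt=K^{-1}$. For
$N=0,1$ we set $\U=U=\C$.

All modules will be finite-dimensional sums of weight spaces. A highest
weight vector is a nonzero weight vector killed by all $E_j$. We use the
following standard facts, see \cite[Chapters 5 and 6]{Ja}. Every $U$-module
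is completely reducible, and is determined by its weight multiplicities. A
highest weight vector generates a simple $U$-module, which depends only on
its weight $\la$. For $N\geq3$ this weight satisfies
$\la_1\geq\dots\geq\la_k\geq0$ if $N$ is odd, and
$\la_1\geq\dots\geq\la_{k-1}\geq|\la_k|$ if $N$ is even.

By averaging over $\Z/2$, also $\U$-modules are completely reducible.
Applying $t$ if necessary, we see that every nonzero $\U$-module has a
highest weight vector whose weight satisfies
\begin{equation}\label{dominant}
\la_1\geq\dots\geq\la_k\geq0.
\end{equation}

\subsection{The module $S$}
The spinor module $S$ has a basis $v_\mu$, $\mu\in\{\pm\frac12\}^k$, with
$v_\mu$ of weight $\mu$ and
$$E_jv_\mu=v_{\mu+\al_j},\qquad F_jv_\mu=v_{\mu-\al_j},$$
where $v_\nu=0$ for $\nu\notin\{\pm\frac12\}^k$; see \cite[5A.1]{Ja}. For
$N\leq 1$ this means $S=\C$. If $N$ is odd, $S$ is a simple $U$-module. If
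$N\geq2$ is even, $t$ acts by changing the sign of $\mu_k$, and we let $P$
multiply $v_\mu$ by $(-1)^n$, where $n$ is the number of negative entries
of $\mu$. The two eigenspaces of $P$ are non-isomorphic simple $U$-modules,
and $tP=-Pt$. So $S$ is a simple $\U$-module in all cases. We write $P_i$
for $P$ acting on the $i$-th factor of a tensor power of $S$, and
$$\Ca_l=\End_\U(S^{\otimes l}).$$

\begin{lemma}\label{extend}
Let $X$ be a simple $\U$-module and $m\geq1$. If there is a nonzero
$U$-linear map $f:X\to S^{\otimes m}$, then $X$ embeds into $S^{\otimes m}$
as a $\U$-module.
\end{lemma}

\begin{proof}
We may assume $\U\neq U$. The maps $f+tft$ and $P_1(f-tft)$ commute with
$U$ and with $t$, and they are not both zero.
\end{proof}

\subsection{Self-duality}\label{selfdual}
Let $N\geq2$. The simple $\U$-modules $S^*$ and $S$ have the same weights,
so they are isomorphic over $U$, and over $\U$ by Lemma \ref{extend}.
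Coevaluation and evaluation therefore give $\U$-linear maps
$w:\C\to S^{\otimes2}$ and $\phi:S^{\otimes2}\to\C$ with
\begin{equation}\label{zigzag}
(\phi\otimes1)(1\otimes w)=1_S=(1\otimes\phi)(w\otimes1).
\end{equation}
We also regard $w$ as a vector. The map $a\mapsto(a\otimes1)w$ identifies
$\End_U(S)$ with the space $Z$ of $U$-invariants in $S^{\otimes2}$. Thus
$Z=\C w$ for $N$ odd. For $N$ even, $Z$ has the basis $w,P_1w$, on which
$t$ acts by $1$ and $-1$. Hence
\begin{equation}\label{dimZ}
\dim\End_\U(Z)=d,\quad\text{where $d=1$ for $N$ odd and $d=2$ for $N$ even.}
\end{equation}

\section{The Operator $C$}

\subsection{Arrays of signs}
We write $v_{\mu^{(1)}}\otimes\dots\otimes v_{\mu^{(l)}}$ as the
$k\times l$ array with columns $\mu^{(1)},\dots,\mu^{(l)}$, and abbreviate
$\pm\frac12$ to $\pm$. The weight of an array is its vector of row sums.
Let $M$ be the vector space whose basis consists of all rows
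$r=(r_1,\dots,r_l)\in\{\pm\frac12\}^l$. Using $\boxtimes$ for the tensor
product of rows, we have for $N\geq2$
$$S^{\otimes l}=M^{\boxtimes k}=M\boxtimes S'^{\otimes l}.$$
Here and below, $S'$, $\U'$, $C_i'$ and $\Ca_l'$ denote the objects
belonging to $N-2$.

For $1\leq i<l$ we define two operators on $M$. The operator $b_i$
exchanges $r_i$ and $r_{i+1}$ if they are different, and sends $r$ to $0$
if they are equal. The operator $\ka_i$ multiplies $r$ by
$(-q)^{r_{i+1}-r_i}$.

\begin{definition}
Let $c=0$ for $N$ even and $c=[\frac12]=1/(q^{1/2}+q^{-1/2})$ for $N$ odd.
The operators $C_i\in\End(S^{\otimes l})$, $1\leq i<l$, are given by
$C_i=c$ for $N\leq1$, and by
\begin{equation}\label{recursion}
C_i=b_i\boxtimes1+\ka_i\boxtimes C_i'\qquad\text{for }N\geq2.
\end{equation}
\end{definition}

For $l=2$ we drop the index. Then $C_i$ is just $C$ applied to the tensor
factors $i$ and $i+1$; in particular $C_iC_j=C_jC_i$ for $|i-j|>1$. We
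usually shorten (\ref{recursion}) to $C_i=b_i+\ka_iC_i'$, keeping in mind
that all $b_i$ and $\ka_i$ commute with all $C_j'$.

\subsection{A quadratic identity}
Let $N\geq 2$ and fix $i$. We decompose $S^{\otimes l}=W_0\oplus W_1$, where
$W_0$ is spanned by the arrays whose first row has $r_i=r_{i+1}$, and $W_1$
by the others. Both spaces are invariant under the commuting operators
$C_i$ and $C_i'$.

\begin{lemma}\label{quadratic}
We have $C_i=C_i'$ on $W_0$, and $C_i^2+\delta C_iC_i'+C_i'^2=1$ on $W_1$.
\end{lemma}

\begin{proof}
On $W_0$ we have $b_i=0$ and $\ka_i=1$. On $W_1$ these operators are direct
sums of copies of
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}-q^{-1}&0\\0&-q\end{smallmatrix}\right)$. Hence
$b_i^2=1$ and $b_i\ka_i+\ka_ib_i=-\delta b_i$ there, and
\begin{equation}\label{square}
C_i^2=1-\delta b_iC_i'+\ka_i^2C_i'^2,\qquad
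\ka_i^2+\delta\ka_i+1=0\qquad\text{on }W_1.
\end{equation}
Now add $\delta C_iC_i'+C_i'^2=\delta b_iC_i'+(\delta\ka_i+1)C_i'^2$ to the
first equation.
\end{proof}

\subsection{Eigenvalues and relations}
We define
$$I_{2k}=\{-k,\ -k+1,\ \dots,\ k\},\qquad
I_{2k+1}=\{\tfrac12,\ -\tfrac32,\ \tfrac52,\ \dots,\ (-1)^k(k+\tfrac12)\}.$$

\begin{proposition}\label{eigenvalues}
The operator $C$ is diagonalizable, and its eigenvalues are exactly the
numbers $[m]$, $m\in I_N$. In particular $\dim\C[C]=1+dk$.
\end{proposition}

\begin{proof}
This is clear for $N\leq1$. Let $N\geq2$ and $C'v=[m]v$ with $v\neq 0$. Then
$(++)\boxtimes v$ and $(--)\boxtimes v$ are eigenvectors of $C$ for the
eigenvalue $[m]$. On the invariant plane spanned by $(+-)\boxtimes v$ and
$(-+)\boxtimes v$ the operator $C$ is not a scalar. By Lemma
\ref{quadratic}, its characteristic polynomial there is
$$z^2+\delta[m]z+[m]^2-1=(z-[-m-1])(z-[-m+1]),$$
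which has distinct roots. The claim follows by induction, since $I_N$
consists of the numbers $m$ and $-m\pm1$ with $m\in I_{N-2}$.
\end{proof}

\begin{proposition}\label{relations}
If $|i-j|=1$, then $C_i^2C_j+\delta C_iC_jC_i+C_jC_i^2=C_j$.
\end{proposition}

\begin{proof}
For $N\leq1$ this is the identity $(2+\delta)c^3=c$. Let $N\geq2$, and put
$x=C_i'$, $y=C_j'$. By induction, $x^2y+\delta xyx+yx^2=y$. We show that the
linear map
$$R(Y)=C_i^2Y+\delta C_iYC_i+YC_i^2$$
fixes both summands of $C_j=b_j+\ka_jy$.

The operator $b_j$ commutes with $x$. It maps $W_0$ into $W_1$ and $W_1$
into $W_0$, as it kills an array or changes exactly one of $r_i,r_{i+1}$.
So Lemma \ref{quadratic} gives $R(b_j)=(C_i^2+\delta C_ix+x^2)b_j=b_j$ on
$W_0$, and $R(b_j)=b_j(x^2+\delta xC_i+C_i^2)=b_j$ on $W_1$.

The operator $Y=\ka_jy$ preserves $W_0$ and $W_1$. On $W_0$ we have $C_i=x$,
so $R(Y)=Y$ by the induction assumption. On $W_1$ the involution $b_i$
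exchanges $r_i$ and $r_{i+1}$, whence $b_i\ka_jb_i=\ka_i\ka_j$. Setting
$L=b_i\ka_j\,xy+\ka_jb_i\,yx$, we obtain from this and (\ref{square})
\begin{align*}
C_iYC_i&=\ka_iY+L+\ka_i^2\ka_j\,xyx,\\
C_i^2Y+YC_i^2&=2Y-\delta L+\ka_i^2\ka_j\,(x^2y+yx^2).
\end{align*}
Therefore $R(Y)=(2+\delta\ka_i+\ka_i^2)Y=Y$ on $W_1$.
\end{proof}

\subsection{Invariance}
Let $l=2$, $u=(+-)$ and $\bar u=(-+)$. Thus $b$ exchanges $u$ and $\bar u$,
while $\ka u=-q^{-1}u$ and $\ka\bar u=-q\bar u$. Iterating
(\ref{recursion}), we get
\begin{equation}\label{closed}
C=\sum_{n=1}^k\ka^{\boxtimes(n-1)}\boxtimes b\boxtimes1^{\boxtimes(k-n)}
\ +\ c\,\ka^{\boxtimes k}.
\end{equation}

\begin{proposition}\label{invariance}
The operator $C$ commutes with $\U$. Hence $C_i\in\Ca_l$ for $1\leq i<l$.
\end{proposition}

\begin{proof}
Let $(\ ,\ )$ be the bilinear form for which the arrays are orthonormal.
Then $b$, $\ka$ and $C$ are symmetric, and $\Delta(F_j)$ is the transpose of
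$\Delta(E_j)$. As $C$ preserves weights, only $t$ and the $E_j$ have to be
considered.

Let $j<k$. The operator $\Delta(E_j)$ involves only the rows $j$ and $j+1$.
On these rows, the terms $n=j,j+1$ of (\ref{closed}) together act by
$D=b\boxtimes1+\ka\boxtimes b$. All other terms act by $1$ or by
$\ka\boxtimes\ka$. The latter depends only on the column sums, so it
commutes with $\Delta(E_j)$. To treat $D$, put
$s=q^{1/2}u\boxtimes\bar u+q^{-1/2}\bar u\boxtimes u$. For
$r,r'\in\{u,\bar u\}$, the action of $\Delta(E_j)$ is
\begin{align*}
(--)\boxtimes r&\mapsto r\boxtimes(--),&
r\boxtimes(++)&\mapsto(++)\boxtimes r,\\
(--)\boxtimes(++)&\mapsto s,&
r\boxtimes r'&\mapsto(s,r\boxtimes r')\ (++)\boxtimes(--),
\end{align*}
and it kills the remaining arrays. The maps in the first line commute with
$D$, which simply replaces $r$ by $br$ there. So do the maps in the second
line, because $D$ is symmetric, kills all arrays with two constant rows, and
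satisfies
$$Ds=q^{1/2}(\bar u\boxtimes\bar u-q^{-1}u\boxtimes u)
+q^{-1/2}(u\boxtimes u-q\,\bar u\boxtimes\bar u)=0.$$

If $N$ is even, then $c=0$, and only $1$ and $b$ act on the last row in
(\ref{closed}). Both commute with changing all signs of that row. So $C$
commutes with $t$, and for $k\geq2$ also with $E_k=tE_{k-1}t$.

If $N$ is odd, $\Delta(E_k)$ involves only the last row. There the final two
terms of (\ref{closed}) together act by $b+c\ka$, and the others by $1$. Put
$s_0=q^{1/4}u+q^{-1/4}\bar u$. Then $\Delta(E_k)$ is given by
$(--)\mapsto s_0$, $(++)\mapsto 0$ and $r\mapsto(s_0,r)\,(++)$ for
$r\in\{u,\bar u\}$. It commutes with the symmetric operator $b+c\ka$, since
the latter multiplies $(++)$ and $(--)$ by $c$, and
\[
(b+c\ka)s_0=(q^{-1/4}-cq^{-3/4})u+(q^{1/4}-cq^{3/4})\bar u=cs_0.\qedhere
\]
\end{proof}

\section{Centralizer Algebras}

\subsection{Restriction to smaller rank}
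Let $N\geq2$, and let $T=(+\dots+)\boxtimes S'^{\otimes l}$. This is the sum
of the weight spaces of $S^{\otimes l}$ with $\mu_1=l/2$, the largest
possible value. The generators $E_j$ for which $\al_j$ involves $\e_1$ kill
$T$. The generators belonging to the other simple roots, and $t$ if
$N\geq4$ is even, act on $T\cong S'^{\otimes l}$ as the corresponding
generators of $\U'$. This has two consequences. First, a highest weight
vector of $S'^{\otimes l}$ becomes a highest weight vector of
$S^{\otimes l}$ when a row of plus signs is put on top. Second, as elements
of $\Ca_l$ preserve weight spaces, restriction to $T$ is an algebra
homomorphism
$$\rho:\Ca_l\to\Ca_l',\qquad\rho(C_i)=C_i'.$$

\begin{lemma}\label{old}
Let $X\subset S^{\otimes l}$ be a simple $\U$-submodule with $X\cap T=0$.
If $l=2$, then $X\subset Z$. If $l\geq3$, then $X$ embeds into
$S^{\otimes(l-2)}$.
\end{lemma}

\begin{proof}
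We first observe that $S^{\otimes m}$ has a highest weight vector of weight
$\la$ whenever $\la\in(\frac m2+\Z)^k$ satisfies (\ref{dominant}) and
$\la_1\leq m/2$. Indeed, by induction on $k$ (the case $k=0$ being trivial),
$S'^{\otimes2\la_1}$ has one of weight $(\la_2,\dots,\la_k)$. Put a row of
plus signs on top of it, and tensor the result with $m/2-\la_1$ copies of
$w$.

Now choose a highest weight vector in $X$ whose weight $\la$ satisfies
(\ref{dominant}). It does not lie in $T$, so $\la_1\leq(l-2)/2$. If $l=2$,
then $\la=0$ and $X$ meets the submodule $Z$; hence $X\subset Z$. If
$l\geq3$, the observation shows that $X$ and $S^{\otimes(l-2)}$ have a
simple $U$-summand in common, and Lemma \ref{extend} applies.
\end{proof}

\subsection{Generators}

\begin{proposition}\label{generators}
The algebra $\Ca_l$ is generated by $1$ and $C_1,\dots,C_{l-1}$.
\end{proposition}

\begin{proof}
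We use induction on $N$ and $l$. If $N\leq1$ or $l=1$, then $\Ca_l=\C$. So
let $N,l\geq2$. Decompose $S^{\otimes l}$ into simple $\U$-modules $X$, with
projections $e_X$. An element $a\in\ker\rho$ kills every $X$ which meets
$T$, so
\begin{equation}\label{kernel}
a=\sum_{X\cap T=0}ae_X.
\end{equation}

Let $l=2$. By Lemma \ref{old}, $a$ is determined by its restriction to $Z$.
Hence $\dim\ker\rho\leq d$ by (\ref{dimZ}). The induction assumption and
Proposition \ref{eigenvalues} now give
$\dim\Ca_2\leq\dim\C[C']+d=\dim\C[C]$. Thus $\Ca_2=\C[C]$.

Let $l\geq3$, and let $A\subset\Ca_l$ be the unital algebra generated by the
$C_i$. By induction, $A$ contains $\Ca_{l-1}\otimes1$ and
$1_{l-2}\otimes\Ca_2$, and $\rho(A)=\Ca_l'$. So it suffices to show that $A$
contains each summand in (\ref{kernel}). By Lemma \ref{old}, such a summand
is a product $fg$ of $\U$-linear maps
$g:S^{\otimes l}\to S^{\otimes(l-2)}$ and
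$f:S^{\otimes(l-2)}\to S^{\otimes l}$. The maps
$$\tilde f=(1_{l-1}\otimes\phi)(f\otimes1),\qquad
\tilde g=(g\otimes1)(1_{l-1}\otimes w)$$
lie in $\Ca_{l-1}$. By (\ref{zigzag}) we have
$f=(\tilde f\otimes1)(1_{l-2}\otimes w)$ and
$g=(1_{l-2}\otimes\phi)(\tilde g\otimes1)$. Hence
\[
fg=(\tilde f\otimes1)(1_{l-2}\otimes w\phi)(\tilde g\otimes1)\in A.\qedhere
\]
\end{proof}

\subsection{Duality}

\begin{definition}\label{algebras}
(a) The algebra $U'_qso_l$ has generators $B_1,\dots,B_{l-1}$, subject to
$B_iB_j=B_jB_i$ for $|i-j|>1$ and
$$B_i^2B_j-(q+q^{-1})B_iB_jB_i+B_jB_i^2=B_j\qquad\text{for }|i-j|=1.$$

(b) Its quotient by the relations $\prod_{m=-k}^k(B_i-[m])=0$ is denoted by
$U_q(l,k)$.

(c) Take the unital subalgebra of $U'_qso_l$ generated by the $B_i^2$. Its
quotient by the relations $\prod_{m=1}^{k+1}(B_i^2-[m-\frac12]^2)=0$ is
denoted by $Uo_q(l,k)$.
\end{definition}

In \cite[Definition 4.7]{W1} the product in (c) ends at $m=k$. That range
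belongs to $N=2k-1$. For $N=2k+1$ all $k+1$ factors are needed, since
$\dim\Ca_2=k+1$.

\begin{theorem}[Wenzl]\label{main}
Let $N\geq2$ and $l\geq1$.

(a) For $N=2k$, there is a representation of $U'_qso_l$ on $S^{\otimes l}$
which factors through $U_q(l,k)$, such that the images of $U'_qso_l$ and of
$U_qso_N\rtimes\Z/2$ are each other's commutants.

(b) For $N=2k+1$, there is a representation of $Uo_q(l,k)$ on
$S^{\otimes l}$ such that the images of $Uo_q(l,k)$ and of $U_qso_N$ are
each other's commutants.
\end{theorem}

\begin{proof}
As $S^{\otimes l}$ is completely reducible, the image of $\U$ is the
commutant of $\Ca_l$. So we need representations with image $\Ca_l$. To
change the sign of $\delta$ in Proposition \ref{relations}, we set
$B_i=\gamma_iC_i$ for suitable $\gamma_i$ with $\gamma_i^2=1$. In both cases
$B_i$ and $B_j$ will commute for $|i-j|>1$, each $\gamma_j$ will commute
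with each $C_i^2$, and
\begin{equation}\label{twist}
B_i^2=C_i^2,\qquad B_iB_jB_i=-\gamma_jC_iC_jC_i\quad\text{for }|i-j|=1.
\end{equation}
The cubic relation of $U'_qso_l$ then is the relation of Proposition
\ref{relations}, multiplied by $\gamma_j$ from the left.

(a) Let $\gamma_i=P_iP_{i+1}$ for $i$ odd and $\gamma_i=1$ for $i$ even.
These are commuting elements of $\Ca_l$. Every nonzero term of
(\ref{closed}) changes one sign in each of the two columns. So $C_j$
anticommutes with $P_j$ and $P_{j+1}$, and commutes with all other $P_i$.
It follows that $\gamma_i$ anticommutes with $C_j$ if $i$ is odd and
$|i-j|=1$, and commutes with $C_j$ otherwise. This gives (\ref{twist}), and
hence a representation of $U'_qso_l$.

The operator $B=(P\otimes P)C\in\Ca_2$ is a product of commuting
diagonalizable operators. It satisfies $B^2=C^2$ and $P_1BP_1=-B$. So, like
$C$, it is diagonalizable with exactly the eigenvalues $[m]$,
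$-k\leq m\leq k$. Therefore our representation factors through $U_q(l,k)$,
and $\C[B]=\Ca_2=\C[C]$ by comparing dimensions. Its image is $\Ca_l$ by
Proposition \ref{generators}.

(b) Let $\gamma_i$ act on an auxiliary space $\Gamma=(\C^2)^{\otimes l}$,
by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ on factor $i$
and by $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ on
factor $i+1$. Then $\gamma_i$ and $\gamma_j$ anticommute for $|i-j|=1$ and
commute otherwise. So the operators $B_i=C_i\otimes\gamma_i$ satisfy
(\ref{twist}), and define a representation of $U'_qso_l$ on
$S^{\otimes l}\otimes\Gamma$. As $B_i^2=C_i^2\otimes1$, the subalgebra
generated by the squares acts on $S^{\otimes l}$ via $B_i^2\mapsto C_i^2$.

By Proposition \ref{eigenvalues}, the squares of the $k+1$ eigenvalues of
$C$ are the distinct numbers $[m-\frac12]^2$, $1\leq m\leq k+1$. So this
action factors through $Uo_q(l,k)$, and $\C[C^2]=\C[C]$. Again its image is
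$\Ca_l$ by Proposition \ref{generators}.
\end{proof}

\begin{remark}
Propositions \ref{relations}, \ref{invariance} and \ref{generators} say that
$B_i\mapsto C_i$ maps $U'_{-q}so_l$ onto $\Ca_l$, for $N$ of either parity.
This is the form of the duality given in \cite{W2}, where for odd $N$ our
$q$ is written as $q^2$. For $N$ even, the proof of Lemma \ref{extend} also
shows that the commutant of $U_qso_N$ alone is $\Ca_l\oplus P_1\Ca_l$.
\end{remark}

\begin{remark}
The proofs of Propositions \ref{relations} and \ref{invariance} are valid
whenever $c$ is defined. The assumption on $q$ entered only through the
facts recalled in the first section and the distinctness of the numbers
$[m]$. These also hold for $q=1$, with $[m]=m$ and $U$ the enveloping
algebra of $so_N$. So the same proof determines the centralizer algebras of
$Pin(2k)$ and $Spin(2k+1)$.
\end{remark}

\end{document}
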